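\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}^{\mathrm{rel}}}

\begin{document}

\title[The Zariski--van Kampen theorem via descent of coverings]{The Zariski--van Kampen theorem for singular varieties\,---\,a short proof via descent of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F35, 14D05, 32S50.}
\keywords{Fundamental group; singular quasi-projective variety; pencil of hyperplanes; relative monodromy variation; covering space.}

\begin{abstract}
Eyral and Petrov proved that, under certain connectivity assumptions, the fundamental group of a possibly singular quasi-projective variety is the quotient of that of a generic hyperplane section by the relative monodromy variations of a generic pencil. We give a short proof of their theorem from Thom's first isotopy lemma and elementary covering space theory. It needs no Lefschetz theorem, no homotopy excision and no general position argument for discs. The proof also shows that all the connectivity assumptions can be dropped once the finitely many critical points of the pencil are removed from the variety.
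\end{abstract}

\maketitle

\section{Introduction}

Consider a complex quasi-projective variety $X\subseteq\PP^n$, with arbitrary singularities, and a generic member $L$ of a generic pencil of hyperplanes. A theorem of Zariski--van Kampen type describes $\pi_1(X)$ as a quotient of $\pi_1(L\cap X)$, with relations obtained by moving $L$ around the special members of the pencil. The prototype, due to Zariski \cite{Z} and van Kampen \cite{vK}, deals with the complement of a plane curve; see Ch\'eniot \cite{C73} for a complete proof.

Eyral \cite{E04} extended this to singular varieties, assuming among other things that each component of $L\cap X$ contains exactly one component of the section $A$ of $X$ by the axis of the pencil. Ch\'eniot and Eyral \cite{CE} introduced further relations by letting the monodromy act on paths with ends in $A$, and conjectured that these suffice for all non-singular varieties of dimension at least $2$. Eyral and Petrov \cite{EP} proved this conjecture as a case of a theorem on singular varieties, recalled below as Theorem~\ref{mt}. In neighbouring directions, Shimada \cite{Sh} treats morphisms between smooth varieties, Tib\u{a}r \cite{Ti} treats higher homotopy groups, and Hamm \cite{H1,H2} has recently obtained local and semi-local theorems, with a global application to homology in \cite[\S1.5]{H2}.

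The only earlier proof of the full Theorem~\ref{mt} that we know of is the one in \cite{EP}. It starts from the total space $T$ of the family of non-special hyperplane sections, fills in the special sections, and then blows down to $X$. These steps rely on four results of \cite{E01} about singular spaces:
\begin{enumerate}
\item a Lefschetz theorem for pencils (Th\'eor\`eme 2.5);
\item the invariance of $\pi_1$ under the blowing up of the axis, obtained from the Blakers--Massey theorem (\S8);
\item general position of discs with respect to the special sections (Proposition 5.2 and Corollaire 5.3);
\item a trivialization of the pencil along a whole special section, outside small balls around the critical points (Proposition 5.4).
\end{enumerate}

The proof given here uses none of these. We go from $T$ to $X$ in a single step. Away from the critical points, the natural map $T\to X$ has non-empty connected preimages over suitable small open sets. For such a map, a covering of $T$ descends as soon as it is trivial over these preimages, simply because its transition functions descend. We apply this to the covering defined by the relative variations. It is trivial near the axis by construction, and its triviality is a locally constant condition along each special section. The theorem follows.

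Several ingredients are borrowed. The splitting of $\pi_1(T)$ is classical (cf.~\cite{C73,E04}), and formula \eqref{square} is a form of \cite[Claim 4.14]{EP}. The last paragraph of the proof of Lemma~\ref{good} is a local counterpart of the sliding of meridians towards the axis in \cite[Lemma 7.4.2]{E04} and \cite[Sublemma 4.9]{EP}. The descent lemma (Lemma~\ref{descent}) is an elementary relative of Smale's Vietoris theorem \cite{Sm} (see also \cite{CGM}) and of Fox's extension of coverings \cite{F}, and we claim no novelty for it. The study of hyperplane sections by extending coverings goes back to Grothendieck \cite{SGA2}. Our contribution is to apply descent directly to $T\to X$, a map which is in general neither injective nor surjective. All these ingredients are proved below.

\begin{notation}
We put $I:=[0,1]$. Paths are composed from left to right, and $\alpha^{-1}$ is the path $\alpha$ run backwards. The neutral element of a group is $e$, and $f_\#$ is the homomorphism of fundamental groups induced by a map $f$. Varieties carry the classical topology.
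\end{notation}

\section{Pencils and relative monodromy variation operators}\label{setting}

The setting is that of \cite[\S2]{EP}. Write $X=Y\setminus Z$, where $Z\subsetneq Y$ are closed algebraic subsets of $\PP^n$ and $n\geq2$. Let $\Xi$ be a Whitney stratification of $Y$ in which $Z$ is a union of strata. Let $u,v$ be independent linear forms such that the \emph{axis} $\Pi_0:=\{u=v=0\}$ is transverse to all strata. Regarding each $\ell\in\PP^1$ as a line in $\CC^2$, we set
\[
\Pi(\ell):=\{x\in\PP^n\mid (u(x),v(x))\in\ell\},\qquad X_\ell:=X\cap\Pi(\ell).
\]
Only finitely many of the hyperplanes $\Pi(\ell)$ fail to be transverse to $\Xi$. These are the \emph{special} hyperplanes $L_i=\Pi(\lambda_i)$, $1\leq i\leq N$. The set $\Sigma_i$ of points at which $L_i$ is not transverse to $\Xi$ is finite and misses $\Pi_0$ (cf.~\cite{C91}).

\begin{notation}
We write
\[
A:=X\cap\Pi_0,\quad \Sigma:=\bigcup_i\Sigma_i,\quad W:=X\setminus\Sigma,\quad
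B:=\PP^1\setminus\{\lambda_1,\ldots,\lambda_N\},
\]
and we fix $\lambda\in B$. Note that $A\subseteq W\cap L_i=X_{\lambda_i}\setminus\Sigma_i$.
\end{notation}

\subsection{Monodromy and relative variation}
Let $\omega_1,\ldots,\omega_N$ be a standard system of loops generating $\pi_1(B,\lambda)$, with $\omega_i$ going once around $\lambda_i$. By \cite[Lemma 4.1]{C96}, there are continuous maps $H_i\colon X_\lambda\times I\to X$ such that $H_i(\cdot,0)$ is the identity and each $H_i(\cdot,\tau)$ is a homeomorphism $X_\lambda\to X_{\omega_i(\tau)}$ fixing $A$ pointwise. The \emph{monodromy} along $\omega_i$ is $h_i:=H_i(\cdot,1)$.

\begin{definition}[cf.~{\cite[\S4]{CE}}]
Let $x_0\in A$. A \emph{relative loop} is a path $\alpha$ in $X_\lambda$ from a point of $A$ to $x_0$. Its \emph{relative variations} are the classes
\[
\Var_i(\alpha):=[\alpha^{-1}\cdot(h_i\circ\alpha)]\in\pi_1(X_\lambda,x_0),\qquad 1\leq i\leq N.
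\]
We denote by $R$ the normal subgroup of $\pi_1(X_\lambda,x_0)$ generated by these classes, for all $i$ and all $\alpha$.
\end{definition}

\subsection{Standard facts on stratified sets}\label{facts}
Besides covering spaces and the homotopy sequence of a fibration, we use only the following textbook material (see \cite[Part I, Chapter 1]{GM} and \cite{M} for the first two items).

\begin{enumerate}
\item[(S1)] The transverse intersection of a Whitney stratified set with a submanifold is Whitney stratified. By Whitney's condition (a), a smooth map which is a submersion at $x$ on the stratum of $x$ is a submersion on all strata near $x$. By condition (b), all small spheres centred at $x$ are transverse to the strata.
\item[(S2)] \emph{Thom's first isotopy lemma.} Let $g\colon M\to P$ be a smooth map of manifolds and $K\subseteq M$ a closed Whitney stratified subset. If $g|_K$ is proper and $g$ is a submersion on each stratum, then $g|_K$ is a locally trivial fibration, with stratum-preserving trivializations.
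\item[(S3)] Projective algebraic sets can be triangulated \cite{Hi}. Hence every point of a quasi-projective variety has arbitrarily small contractible open neighbourhoods.
\end{enumerate}

\section{Statements of the results}

Our main purpose is to prove the following theorem. All the maps in it are induced by inclusions.

\begin{theorem}[Eyral--Petrov {\cite[Theorem 3.6]{EP}}]\label{mt}
Suppose that $X\setminus\Sigma$ is non-empty and that:
\begin{enumerate}
\item[(i)] $\pi_q(X\setminus\Sigma,y_0)\to\pi_q(X,y_0)$ is bijective for $q=0,1$ and all $y_0\in X\setminus\Sigma$;
\item[(ii)] $\pi_0(A)\to\pi_0(X_\lambda)$ is surjective;
\item[(iii)] $\pi_0(A)\to\pi_0(X_{\lambda_i}\setminus\Sigma_i)$ is surjective for $1\leq i\leq N$.
\end{enumerate}
Then $\pi_1(X_\lambda,x_0)/R\overset{\sim}{\longrightarrow}\pi_1(X,x_0)$ for every $x_0\in A$.
\end{theorem}

The proof, in Section~\ref{proof}, does not use (ii), and it uses each of (i) and (iii) once. A brief supplement, in Section~\ref{supplement}, yields a statement which requires none of the three.

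\begin{theorem}\label{uncond}
For every $X$ as in Section~\ref{setting} and every $x_0\in A$, inclusion induces an isomorphism
\[
\pi_1(X_\lambda,x_0)/R\overset{\sim}{\longrightarrow}\pi_1(X\setminus\Sigma,x_0).
\]
\end{theorem}

Removing finitely many points from a manifold of real dimension at least $3$ does not change its fundamental group. We therefore recover the $\pi_1$ part of the Ch\'eniot--Eyral conjecture, again without a Lefschetz theorem.

\begin{corollary}[cf.~{\cite[Theorem 3.5]{EP}}]
If $X$ is non-singular and all its components have dimension at least $2$, then $\pi_1(X_\lambda,x_0)/R\overset{\sim}{\longrightarrow}\pi_1(X,x_0)$ for every $x_0\in A$.
\end{corollary}

\section{Proof of Theorem \ref{mt}}\label{proof}

We work with the family of non-special sections and its two projections:
\[
T:=\{(x,\ell)\in X\times B\mid x\in\Pi(\ell)\},\qquad f\colon T\to W,\qquad p\colon T\to B.
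\]
It contains $A\times B$. We identify $X_\lambda$ with $p^{-1}(\lambda)$, so that $x_0$ is also a base point of $T$ and $f$ restricts to the inclusion $X_\lambda\subseteq W$.

After a general lemma (\S\ref{s-descent}), we use $p$ to construct a homomorphism $\varphi$ on $\pi_1(T,x_0)$ (\S\ref{s-phi}). We then check locally that $\varphi$ descends along $f$ (\S\ref{s-local}).

\subsection{Descent of coverings}\label{s-descent}
In this subsection, $f\colon T\to W$ may be any continuous map between locally path-connected, semi-locally simply connected spaces. Let $x_0\in T$ and let $\varphi\colon\pi_1(T,x_0)\to G$ be a group homomorphism.

We say that $\varphi$ \emph{kills} a loop $\gamma$ of $T$, based anywhere, if $\varphi([\xi^{-1}\gamma\xi])=e$ for all paths $\xi$ from $\gamma(0)$ to $x_0$. It is enough to test one such path, and the condition is empty if there is none. It depends only on the free homotopy class of $\gamma$. We call a point of $W$ \emph{good} if it has an open neighbourhood $U$ such that $\varphi$ kills all loops in $f^{-1}(U)$. The good points form an open set.

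\begin{lemma}\label{descent}
Suppose that the open sets $U\subseteq W$ for which $f^{-1}(U)$ is non-empty and connected form a basis of $W$. Then $f_\#\colon\pi_1(T,x_0)\to\pi_1(W,f(x_0))$ is surjective. If moreover every point of $W$ is good, then $\ker f_\#\subseteq\ker\varphi$.
\end{lemma}

\begin{proof}
The hypothesis has the following consequence.
\begin{enumerate}
\item[$(*)$] If $O\subseteq W$ is open, every locally constant function $c$ on $f^{-1}(O)$ equals $\bar c\circ f$ for a unique locally constant function $\bar c$ on $O$.
\end{enumerate}
Indeed, $c$ takes exactly one value over each basic set $U\subseteq O$. Two basic sets that meet give the same value, since their intersection contains a third.

By $(*)$, the preimage of a component of $W$ is connected, so we may assume that $W$ and $T$ are connected. Let $\widehat W\to W$ be the universal covering. The projection $T\times_W\widehat W\to\widehat W$ is, locally on $\widehat W$, a copy of $f$. It therefore satisfies $(*)$ too, and so $T\times_W\widehat W$ is connected. This says that $\pi_1(T)$ acts transitively, through $f_\#$, on the fibre $\pi_1(W)$. Hence $f_\#$ is surjective.

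Now suppose that all points are good. Let $E\to T$ be the principal $G$-covering with monodromy $\varphi$. There is an open cover $(U_j)$ of $W$ such that $E$ is trivial over each $f^{-1}(U_j)$. The transition functions $c_{jk}\colon f^{-1}(U_j\cap U_k)\to G$ are locally constant. By $(*)$ they descend to functions $\bar c_{jk}\colon U_j\cap U_k\to G$, which satisfy the cocycle identity by uniqueness. Thus $E$ is the pull-back of a covering of $W$. A loop whose class is in $\ker f_\#$ therefore lifts to closed loops in $E$, so its class is in $\ker\varphi$.
\end{proof}

\subsection{The family of non-special sections}\label{s-phi}
The map $p\colon T\to B$ is a locally trivial fibration. To see this, let $S$ run over the strata of $\Xi$. For $\ell\in B$ the hyperplane $\Pi(\ell)$ is transverse to $S$, so the smooth hypersurface $M:=\{(x,\ell)\mid x\in\Pi(\ell)\}$ of $\PP^n\times B$ is transverse to $S\times\{\ell\}$. Hence the sets $M\cap(S\times B)$ form a Whitney stratification of $M\cap(Y\times B)$ and project submersively to $B$. As $Y$ is compact and $T$ is a union of these strata, (S2) applies.

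\begin{lemma}\label{phi}
\begin{enumerate}
\item $\pi_1(T,x_0)=\pi_1(X_\lambda,x_0)\rtimes\Gamma$, where $\Gamma$ is generated by the classes $s_i$ of the loops $(x_0,\omega_i)$.
\item Both $\Gamma$ and $R$ lie in $\ker f_\#$.
\item The quotient map $\pi_1(X_\lambda,x_0)\to G:=\pi_1(X_\lambda,x_0)/R$ extends to a homomorphism $\varphi\colon\pi_1(T,x_0)\to G$ which kills all loops in $\{a\}\times B$, for every $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibration $p$ has the section $\ell\mapsto(x_0,\ell)$, so the boundary maps $\pi_2(B)\to\pi_1(X_\lambda)$ and $\pi_1(B)\to\pi_0(X_\lambda)$ of its homotopy sequence are trivial. This gives (1). It also shows that a point of $X_\lambda$ which can be joined to $x_0$ in $T$ can be joined to $x_0$ in $X_\lambda$.

Let $\alpha$ be a relative loop starting at $a\in A$. The square
\[
I\times I\to T,\qquad (t,\tau)\mapsto\bigl(H_i(\alpha(t),\tau),\,\omega_i(\tau)\bigr),
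\]
shows that the paths $\alpha\cdot(x_0,\omega_i)$ and $(a,\omega_i)\cdot(h_i\circ\alpha)$ are homotopic with fixed ends. Hence, in $\pi_1(T,x_0)$,
\begin{equation}\label{square}
s_i=[\alpha^{-1}\cdot(a,\omega_i)\cdot\alpha]\;\Var_i(\alpha).
\end{equation}
Since $f$ is constant on the loops $(x_0,\omega_i)$ and $(a,\omega_i)$, we obtain (2).

For $a=x_0$, formula \eqref{square} reads $s_i^{-1}[\alpha]s_i=[\alpha]\Var_i(\alpha)$. So the quotient map onto $G$ is invariant under conjugation by $\Gamma$, and by (1) it extends to a homomorphism $\varphi$ which is trivial on $\Gamma$. Finally, let $a\in A$. If $\{a\}\times B$ is not in the component of $x_0$ in $T$, there is nothing to check. If it is, then by the first paragraph some relative loop $\alpha$ starts at $a$. By \eqref{square}, $\varphi$ kills the loops $(a,\omega_i)$, and these generate $\pi_1(\{a\}\times B)$.
\end{proof}

\subsection{The local structure of the pencil}\label{s-local}
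Near a point $x\in Y\setminus\Sigma$, the pencil is described by the following submersion $g$, where $w$ is a linear form with $w(x)\neq0$:
\[
g:=\begin{cases}
[u:v]\colon\ \PP^n\setminus\Pi_0\to\PP^1 & \text{if } x\notin\Pi_0,\\
(u/w,v/w)\colon\ \{w\neq0\}\to\CC^2 & \text{if } x\in\Pi_0.
\end{cases}
\]
The next lemma is the usual local form of the isotopy lemma.

\begin{lemma}\label{product}
The point $x$ has arbitrarily small open neighbourhoods $U$ in $Y\setminus\Sigma$ with a stratum-preserving homeomorphism $U\cong V\times D$ that turns $g$ into the second projection. Here $D$ is a small open ball centred at $g(x)$, and $V=U\cap g^{-1}(g(x))$ is contractible and is identified with $V\times\{g(x)\}$.
\end{lemma}

\begin{proof}
Near $x$, the fibre of $g$ through $x$ is either the axis or a member of the pencil, and it is transverse at $x$ to the stratum of $x$ because $x\notin\Sigma$. By (S1), $g$ is a submersion on all strata near $x$, and the boundary of a small closed ball $Q$ centred at $x$ is transverse to the strata of $Y\cap g^{-1}(g(x))$. By (S1) and compactness, $\partial Q$ remains transverse to the strata of $Y\cap g^{-1}(d)$ for all $d$ in a small ball $D$ centred at $g(x)$. Thus the proper map $g\colon Y\cap Q\cap g^{-1}(D)\to D$ is a submersion on the traces of the strata on $\partial Q$ and on $Q\setminus\partial Q$. By (S2) it is trivial, after shrinking $D$. By (S3), $x$ has a contractible open neighbourhood $V$ in the central fibre which avoids $\partial Q$. Let $U$ be the set corresponding to $V\times D$.
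\end{proof}

\begin{lemma}\label{good}
The map $f$ satisfies the hypothesis of Lemma~\ref{descent}. With respect to the homomorphism $\varphi$ of Lemma~\ref{phi}, all points of $A$ and of $W\setminus\bigcup_iL_i$ are good, and being good is a locally constant property on each $W\cap L_i$.
\end{lemma}

\begin{proof}
Let $x\in W$ and take $U\cong V\times D$ as in Lemma~\ref{product}, small enough to lie in $W$. We describe $f^{-1}(U)$ in three cases. In each it is visibly non-empty and connected, which proves the first assertion.

If $x\in A$, then
\[
f^{-1}(U)\cong V\times\{(d,\ell)\in D\times B\mid d\in\ell\}.
\]
Shrinking $d$ radially to $0$ and then contracting $V$ deforms this space into $\{x\}\times B$. So $x$ is good by Lemma~\ref{phi}(3).

If $x\notin A$ and $x$ lies on no special hyperplane, then $D\subseteq B$ for small $D$, and $f^{-1}(U)\cong V\times D$ is contractible. So $x$ is good.

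If $x\in L_i\setminus A$, then $V=U\cap L_i$ and, for small $D$,
\[
f^{-1}(U)\cong V\times(D\setminus\{\lambda_i\}).
\]
Suppose that some $y\in V$ is good. Then $\varphi$ kills the loop $\{y\}\times\delta$, where $\delta$ is a sufficiently small circle around $\lambda_i$. Every loop in $f^{-1}(U)$ is freely homotopic to a power of this one, so all points of $V$ are good. Hence being good is a locally constant property on $W\cap L_i$ at the points outside $A$. It is so at the points of $A$ as well, since they are good and the good points form an open set.
\end{proof}

\subsection{Conclusion}\label{conclusion}
By (iii), each component of $W\cap L_i$ meets $A$ and so contains a good point. By Lemma~\ref{good}, all points of $W$ are then good. By Lemma~\ref{descent}, $f_\#$ is surjective and $\ker f_\#\subseteq\ker\varphi$.

The natural map $\pi_1(X_\lambda,x_0)\to\pi_1(W,x_0)$ is the restriction of $f_\#$. By Lemma~\ref{phi}(1) and (2), it is surjective and its kernel contains $R$. Conversely, its kernel lies in $\pi_1(X_\lambda,x_0)\cap\ker\varphi=R$. Therefore
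\begin{equation}\label{iso}
\pi_1(X_\lambda,x_0)/R\overset{\sim}{\longrightarrow}\pi_1(W,x_0).
\end{equation}
By (i), $\pi_1(W,x_0)\to\pi_1(X,x_0)$ is an isomorphism, and Theorem~\ref{mt} is proved.\qed

\section{Proof of Theorem \ref{uncond}}\label{supplement}

In the proof of \eqref{iso}, the hypotheses of Theorem~\ref{mt} served only to find a good point in each component $C$ of $W\cap L_i$. We show that there always is one.

Suppose first that $C$ is not a single point. Its closure is then a projective algebraic subset of $L_i$ of positive dimension, so it meets the hyperplane $\Pi_0$ of $L_i$ at some point $z\in Y$. A neighbourhood $U\cong V\times D$ of $z$ as in Lemma~\ref{product} contains a point $(y,d)$ of $C$, with $d$ on the line $\lambda_i$. The segment $\{(y,td)\mid t\in I\}$ lies in $L_i\setminus\Sigma$ and in a single stratum, hence in $C$. Its end $(y,0)$ belongs to $A$ and is therefore good.

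Suppose now that $C=\{x\}$. We may assume that $x\notin A$. In Lemma~\ref{product} at $x$ we then have $V=\{x\}$, so every point of $f^{-1}(U)$ is isolated in its fibre of $p$. The points with this property form an open and closed subset of $T$, because $p$ is locally trivial with locally connected fibres. This subset does not contain $x_0$, since a product neighbourhood $V_0\times D_0$ of $x_0$ meets $X_\lambda$ in $V_0\times(D_0\cap\lambda)$, and $D_0\cap\lambda$ is a disc. Thus $f^{-1}(U)$ misses the component of $x_0$ in $T$, and $x$ is good by definition.\qed

\end{document}
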